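\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\kg}{\K[t^{\Gamma}]}
\newcommand{\sd}{\check{\sigma}}
\newcommand{\jp}{\mathcal{J}_p}
\newcommand{\xg}{X_{\Gamma}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Nash resolution of toric surfaces]{A short proof of the Nash resolution of normal toric surfaces in any characteristic}
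\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that finitely many normalized Nash blowups resolve a normal toric surface, a theorem due to Gonz\'alez-Sprinberg in characteristic zero and to Duarte, Jeffries, and N\'u\~nez-Betancourt in prime characteristic. One convexity inequality shows that each step lowers the number of exceptional curves needed to resolve a singular point. The argument treats all characteristics at once, and it computes no chart of the blowup. We also derive the description of the Nash blowup by the logarithmic Jacobian ideal modulo $p$ directly from the Gauss map.
\end{abstract}

\maketitle

\section*{Introduction}

The Nash blowup of a variety is the closure of the graph of its Gauss map. A long-studied question asks whether repeating this construction, with a normalization after each step, removes all singularities. The answer is yes for complex surfaces \cite{Sp} and no in dimension at least four \cite{CDLL}. In prime characteristic a singular curve can be its own Nash blowup \cite{No}, but a singular normal variety cannot \cite{DN}.

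D. Duarte, J. Jeffries, and L. N\'u\~nez-Betancourt settled the question for normal toric surfaces in prime characteristic \cite{DJNB}. In this paper we reprove both of their main theorems, assuming only textbook facts on blowups and toric varieties. The first one holds in every dimension and does not require normality.

\begin{theoremx}[{Theorem \ref{log}}]\label{A}
In characteristic $p\geq0$, blowing up the logarithmic Jacobian ideal modulo $p$ of an affine toric variety gives its Nash blowup.
\end{theoremx}

For $p=0$ this is due to G. Gonz\'alez-Sprinberg in the normal case \cite{GS} and to P. Gonz\'alez P\'erez and B. Teissier in general \cite{GT}. The proof for $p>0$ \cite[Theorem 1.9]{DJNB} goes through binomial equations, their Jacobian minors, and Gale duality. We differentiate the monomial parametrization instead. This idea is taken from A. Atanasov, C. Lopez, A. Perry, N. Proudfoot, and M. Thaddeus \cite[Section 2]{At}, who use it for normalized Nash blowups. Our main concern is the second theorem.

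\begin{theoremx}[{Theorem \ref{main}}]\label{B}
In any characteristic, a normal toric surface becomes nonsingular after finitely many normalized Nash blowups.
\end{theoremx}

The proof for $p>0$ \cite[Theorem 2.5]{DJNB} shows that a certain Newton polygon does not depend on $p$, and then quotes termination from the work of Gonz\'alez-Sprinberg in characteristic zero \cite{GS}. Termination was reproved by Atanasov et al.\ \cite[Section 4]{At}. They compute the charts of the blowup and compare their determinants by means of continued fractions. Internal and external vertices of the polygon are treated separately, and so is a family in which the determinant may fail to drop. Another proof, with a logarithmic bound on the number of steps, is due to D. Grigoriev and P. Milman \cite{GM}.

We follow instead the set $E(\sigma)$ of irreducible lattice points in the interior of the cone $\sigma$ defining the surface. We write down a generator $u+v$ of each new ray of the normalized Nash blowup, where $u$ and $v$ are equal or adjacent points of $E(\sigma)$. It follows that $E(\tau)\subsetneq E(\sigma)$ for every new cone $\tau$, and this proves Theorem \ref{B}. Both the location of the rays and the construction of $u$ and $v$ come from the single inequality \eqref{convex}. No reduction to characteristic zero is needed, and no family of cones is exceptional.

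The geometric picture behind the argument is known over the complex numbers. The cases $u=v$ and $u\neq v$ reflect the distinction between vertices and central arcs in M. Spivakovsky's description of the polar curves of a minimal singularity \cite[Chapter III, Theorem 5.4]{Sp}; see also \cite[Section 4]{Bo}. Spivakovsky credits the inspiration for his treatment to Gonz\'alez-Sprinberg's proof for cyclic quotients. We know \cite{GS} and \cite{GM} only through later accounts, and we claim no priority for this picture. Our contribution is its short derivation, valid in every characteristic, and the resulting proof.

\begin{convention}
We work over an algebraically closed field $\K$ of characteristic $p\geq0$. Cones are rational, polyhedral, and strongly convex.
\end{convention}

\section{The Nash blowup of a toric variety}

We begin with the three definitions that enter Theorem \ref{A}.

\begin{definition}
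Let $X\subseteq\K^n$ be an irreducible variety of dimension $d$. Its \emph{Gauss map} sends a nonsingular point $x$ to the tangent space $T_xX\in\Gr(d,n)$. The \emph{Nash blowup} $X^*$ is the closure of the graph of this map in $X\times\Gr(d,n)$, with its projection to $X$. The \emph{normalized Nash blowup} is the normalization of $X^*$.
\end{definition}

The construction is local on $X$ and independent of the embedding, so it extends to varieties that are not affine \cite{No}.

\begin{definition}
Let $\gamma_1,\ldots,\gamma_n$ generate the group $\Z^d$, and let $\Gamma$ be the semigroup they generate. The \emph{toric variety} $\xg$ is $\Spec\kg$, embedded in $\K^n$ by the monomials $t^{\gamma_1},\ldots,t^{\gamma_n}$.
\end{definition}

\begin{definition}[{\cite{GS,DJNB}}]
Let $A$ be the $d\times n$ matrix with columns $\gamma_1,\ldots,\gamma_n$, with its entries viewed in $\K$. For a subset $I\subseteq\{1,\ldots,n\}$ with $d$ elements, let $A_I$ be the submatrix with columns in $I$, and set $\gamma_I=\sum_{i\in I}\gamma_i\in\Z^d$. The \emph{logarithmic Jacobian ideal modulo $p$} is
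\[
\jp=\langle\, t^{\gamma_I}\mid \det A_I\neq0\text{ in }\K\,\rangle\subseteq\kg.
\]
\end{definition}

We use the following description of blowups \cite[Proposition IV-22]{EH}. On an irreducible affine variety $X$, the blowup of a nonzero ideal $\langle f_0,\ldots,f_m\rangle$ is the closure in $X\times\mathbb P^m$ of the graph of the rational map $[f_0:\cdots:f_m]$.

\begin{theorem}\label{log}
The Nash blowup of $\xg$ is isomorphic, over $\xg$, to the blowup of $\jp$.
\end{theorem}

\begin{proof}
Since $\Gamma$ generates $\Z^d$, inverting the monomials in $\kg$ gives the Laurent polynomial ring. Hence $\varphi(t)=(t^{\gamma_1},\ldots,t^{\gamma_n})$ is an isomorphism from $(\K^*)^d$ onto a dense open subset of $\xg$. The tangent space at $\varphi(t)$ is therefore spanned by the vectors $t_j\,\partial\varphi/\partial t_j$, which are the rows of
\[
A\cdot\operatorname{diag}(t^{\gamma_1},\ldots,t^{\gamma_n}).
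\]
In Pl\"ucker coordinates, the Gauss map is thus the rational map given by the functions $(\det A_I)\,t^{\gamma_I}$. These functions generate $\jp$, so the closure of its graph is the blowup of $\jp$.
\end{proof}

\section{Termination of normalized Nash blowups for normal toric surfaces}

We first record two classical facts. A nonzero lattice point of a cone is \emph{irreducible} if it is not a sum of two nonzero lattice points of that cone. A two-dimensional cone in $\R^2$ is \emph{regular} if it is spanned by a basis of $\Z^2$. This holds if and only if the dual cone is regular, and if and only if the associated toric surface is nonsingular.

\begin{proposition}[{see \cite[Section 1.6]{O}}]\label{basis}
Let $C\subseteq\R^2$ be a two-dimensional cone. Its irreducible points are finite in number and lie on distinct rays. List them counterclockwise as $c_1,\ldots,c_m$. Then $c_1$ and $c_m$ span $C$, and $\det(c_j\ c_{j+1})=1$ for all $j<m$. In particular, they generate $C\cap\Z^2$, and $C$ is regular if and only if $m=2$.
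\end{proposition}

\begin{proof}
We recall the usual argument. Let $\Theta$ be the convex hull of the nonzero lattice points of $C$, and list the lattice points on its compact edges as $c_1,\ldots,c_m$. The first and the last span $C$. The triangle with vertices $0,c_j,c_{j+1}$ contains no other lattice point, so $\det(c_j\ c_{j+1})=1$ by Pick's formula. Thus the $c_j$ generate $C\cap\Z^2$, and so they include every irreducible point. Conversely, each $c_j$ is irreducible, because it minimizes on $\Theta$ a linear form that is positive on $C\setminus\{0\}$.
\end{proof}

The second fact is the toric description of a normalized blowup. As usual, $\sd$ is the dual of a cone $\sigma$, and $X_\sigma$ is the toric variety of the semigroup $\sd\cap\Z^2$.

\begin{proposition}[{\cite[Chapter I, \S2]{KKMS}, \cite[Section 2.6]{GT}}]\label{fan}
Let $\sigma\subseteq\R^2$ be a two-dimensional cone. The normalized blowup of $X_\sigma$ along a monomial ideal $\langle t^{m_1},\ldots,t^{m_k}\rangle$ is the toric surface given by the subdivision of $\sigma$ into the maximal cones on which $w\mapsto\min_j\langle w,m_j\rangle$ is linear.
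\end{proposition}

\begin{notation}\label{not}
For a two-dimensional cone $C$, let $E(C)$ be the set of irreducible points of $C$ that lie in its interior. By Proposition \ref{basis}, this set is finite, and it is empty exactly when $C$ is regular.

Fix a nonregular two-dimensional cone $\sigma\subseteq\R^2$. Let $\gamma_1,\ldots,\gamma_n$ be the irreducible points of $\sd$ in counterclockwise order, so that $n\geq3$. For $w\in\R^2$ we write $w_i=\langle w,\gamma_i\rangle$. By Theorem \ref{log} and Proposition \ref{fan}, the normalized Nash blowup of $X_\sigma$ is given by the subdivision $\Sigma$ of $\sigma$ into the domains of linearity of
\[
h(w)=\min\{\,w_i+w_j\mid \det(\gamma_i\ \gamma_j)\neq0\text{ in }\K\,\}.
\]
\end{notation}

Let $1<i<n$. Since $\det(\gamma_{i-1}\ \gamma_i)=\det(\gamma_i\ \gamma_{i+1})=1$, we have
\[
\gamma_{i-1}+\gamma_{i+1}=a_i\gamma_i
\]
for a positive integer $a_i$. Moreover $a_i\geq2$, because $\gamma_i$ is irreducible. Hence, for every $w\in\R^2$,
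\begin{equation}\label{convex}
w_{i-1}+w_{i+1}\geq2w_i\qquad\text{whenever }w_i\geq0.
\end{equation}

Our first use of \eqref{convex} is to locate the rays of $\Sigma$. The statement is a dual form of \cite[Propositions 4.11 and 4.12]{At} and \cite[Proposition 2.4]{DJNB}.

\begin{lemma}\label{rays}
An interior point $w$ of $\sigma$ lies on a ray of $\Sigma$ if and only if $w_{i-1}=w_{i+1}$ for some $1<i<n$.
\end{lemma}

\begin{proof}
For $w\in\sigma$ the sequence $w_1,\ldots,w_n$ is convex by \eqref{convex}, so it is nondecreasing as one moves away from a smallest term. Its two smallest terms can therefore be chosen consecutive. Consecutive $\gamma_i$ have determinant $1$, which is nonzero in every field. Hence
\[
h(w)=\min_{1\leq i<n}s_i(w),\qquad\text{where } s_i(w)=w_i+w_{i+1}.
\]
The linear forms $s_i$ are distinct, so $h$ fails to be linear near an interior point $w$ exactly when this minimum is attained more than once. The sequence $s_1(w),\ldots,s_{n-1}(w)$ is convex, being a sum of two convex sequences. It therefore attains its minimum more than once exactly when two consecutive terms agree. Finally, $s_{i-1}(w)=s_i(w)$ means $w_{i-1}=w_{i+1}$.
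\end{proof}

Our second use of \eqref{convex} is the key step.

\begin{lemma}\label{halves}
For each $1<i<n$, the line $\{w\mid w_{i-1}=w_{i+1}\}$ is spanned by a sum $u+v$, where $u,v\in E(\sigma)$ are either equal or a basis of $\Z^2$.
\end{lemma}

\begin{proof}
Set $b=\lfloor a_i/2\rfloor$ and $c=\lceil a_i/2\rceil$, so that $b,c\geq1$ and $b+c=a_i$. Since $\gamma_i,\gamma_{i+1}$ is a basis of $\Z^2$, there are $u,v\in\Z^2$ with
\[
(u_{i-1},u_i,u_{i+1})=(b,1,c),\qquad (v_{i-1},v_i,v_{i+1})=(c,1,b).
\]
Then $u+v$ is a nonzero point of the line. If $b=c$ then $u=v$, and otherwise $|\det(u\ v)|=c-b=1$.

We have $u_{i\pm1}\geq u_i=1$. Applying \eqref{convex} successively on each side of $i$ gives
\[
u_1\geq\cdots\geq u_i=1\leq\cdots\leq u_n.
\]
All these numbers are positive, so $u$ is interior to $\sigma$. Since $\gamma_i$ is interior to $\sd$, every nonzero lattice point $x$ of $\sigma$ has $x_i\geq1$. As $u_i=1$, the point $u$ is not a sum of two of them. Thus $u\in E(\sigma)$, and likewise $v\in E(\sigma)$.
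\end{proof}

\begin{proposition}\label{drop}
In the setting of Notation \ref{not}, every two-dimensional cone $\tau$ of $\Sigma$ satisfies $E(\tau)\subsetneq E(\sigma)$.
\end{proposition}

\begin{proof}
By Proposition \ref{basis}, the rays through the points of $E(\sigma)$ cut $\sigma$ into regular pieces. By Lemmas \ref{rays} and \ref{halves}, the interior rays of $\Sigma$ are the rays through the sums $u+v$. If $u=v$, this ray is already one of the cuts. If $u,v$ is a basis, each lattice point strictly between their rays is $ku+lv$ with integers $k,l\geq1$, and so is reducible. Then $u$ and $v$ are the generators of one piece, and $u+v$ splits that piece into two regular cones. Hence all pieces remain regular when we also cut along the rays of $\Sigma$.

In particular, $\tau$ is cut into regular cones by the points of $E(\sigma)$ in its interior. A point of $E(\tau)$ lies in one of these regular cones and, being irreducible, is one of its two primitive generators. Being interior to $\tau$, it then belongs to $E(\sigma)$. Thus $E(\tau)\subseteq E(\sigma)$.

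Since $n\geq3$, there is at least one pair $u,v$ as above. The sum $u+v$ lies on a ray of $\Sigma$, so it is not interior to $\tau$. Therefore $u$ and $v$ are not both interior to $\tau$, and the inclusion is strict.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal toric surface over $\K$. Let $r\geq0$ be an integer such that $|E(\sigma)|\leq r$ for every two-dimensional cone $\sigma$ of its fan. Then $X$ becomes nonsingular after at most $r$ normalized Nash blowups.
\end{theorem}

\begin{proof}
If $r=0$, every cone is regular and $X$ is nonsingular. Let $r>0$. The normalized Nash blowup of $X$ is the normal toric surface obtained by keeping the regular cones and subdividing each nonregular cone as in Notation \ref{not}. By Proposition \ref{drop}, it satisfies the hypothesis with $r-1$ in place of $r$. We conclude by induction.
\end{proof}

\begin{example}
The surface $xz=y^3$ has $\gamma_1=(1,0)$, $\gamma_2=(1,1)$, $\gamma_3=(2,3)$, and $a_2=3$. The cone $\sigma$ is spanned by $(0,1)$ and $(3,-2)$, and $E(\sigma)$ consists of $u=(1,0)$ and $v=(2,-1)$. In every characteristic, $\Sigma$ is obtained by cutting along $u+v=(3,-1)$. Both new cones have determinant $3$, as $\sigma$ does, so the determinant detects no progress. However, each of them retains only one of the points $u,v$.
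\end{example}

\begin{remark}
The points of $E(\sigma)$ correspond to the exceptional curves of the minimal resolution $Y\to X_\sigma$ \cite[Section 1.6]{O}. By Lemma \ref{halves} and Proposition \ref{drop}, a ray created at any stage of the iteration passes through a point of the original set $E(\sigma)$, or through the sum of two adjacent ones. Hence one surface dominates all the iterated normalized Nash blowups of $X_\sigma$: the blowup of $Y$ at the points where two exceptional curves meet.
\end{remark}

\section{The argument in higher dimension}

The characteristic played no role in Lemma \ref{rays} because the two smallest values $w_i$ occur on a lattice basis. The threefold of \cite[Section 3]{DJNB} shows that this is special to surfaces. Its semigroup is generated by
\[
\gamma_1=(1,0,0),\quad\gamma_2=(0,1,0),\quad\gamma_3=(1,1,1),\quad\gamma_4=(1,1,2),
\]
on which $w=(2,2,-1)$ takes the values $2,2,3,2$. The three smallest values occur on $\gamma_1,\gamma_2,\gamma_4$, whose determinant is $2$, while every other triple has determinant $\pm1$. The analogue of $h(w)$ is therefore $7$ if $p=2$ and $6$ otherwise. In dimension four and higher, termination itself fails for toric varieties \cite{CDLL}.

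\end{document}
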